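\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\free}{\mathrm{free}}
\newcommand{\ag}{\mathrm{ag}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}

\title{Local Dependence and Guarding via Exact Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Benthem, ten Cate and Koudijs (2022) showed that the logic of functional dependence LFD and the guarded fragment GF can be translated into one another. Their translation into GF adds axioms to the formula being translated. Its correctness rests on type models and on an unravelling theorem of Baltag and van Benthem.

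We give a short, self-contained proof of a stronger result: LFD has a fully compositional translation into GF that needs no axioms. The proof has no types and no paths. It rests on one identity for the sets of variables on which two assignments agree. We also shorten the converse direction by removing guarded bisimulations.

The same construction shows that LFD satisfiability is ExpTime-complete even when the variables are part of the input. This corrects the 2ExpTime-completeness stated in the earlier paper.
\end{abstract}

\section{Introduction: from dependence to agreement}

The guarded fragment GF \cite{ABN,Graedel} restricts first-order quantifiers to tuples that occur together in an atomic fact. The logic LFD of Baltag and van Benthem \cite{LFD} restricts them to a team of admissible assignments. It also has atoms $D_Vu$, saying that the current values of the variables $V$ determine the value of $u$.

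Without these atoms, the two devices were known to simulate each other \cite{ABN,Guards}. With them, the standard first-order translation of LFD is no longer guarded \cite{GP}. The main result of van Benthem, ten Cate and Koudijs \cite{BCK} is that the mutual simulation survives: GF translates compositionally into LFD, and satisfiability and entailment in full LFD reduce effectively to GF.

The second half is the harder one, and the only proof we know is that of \cite{BCK}. Dependence atoms become fresh predicates, constrained by three families of axioms that depend on the input formula. A model of these axioms is collapsed into a type model. The representation theorem of \cite{LFD} then unravels the type model into a dependence model built from paths.

Our proof starts from the observation that LFD only asks on exactly which sets of variables the current assignment agrees with other ones. We leave the fresh predicates unconstrained, and use them only to say which sets are allowed as agreement sets. This gives the following results.

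\begin{itemize}
\item We prove the translation from GF into LFD correct without guarded bisimulations (Section~\ref{sec:gf-lfd}).

\item We translate LFD into GF compositionally, with no axioms and no extra variables (Section~\ref{sec:lfd-gf}). The whole proof consists of Lemma~\ref{lem:lift} and the two inductions in Theorem~\ref{thm:main}.

\item As applications of that lemma, we determine the complexity of LFD and recover the particular reduction of \cite{BCK} (Section~\ref{sec:transfer}). Satisfiability is in ExpTime for any number of variables, so the 2ExpTime lower bound in \cite[Thm.~5.2]{BCK} is false.
\end{itemize}

Several ingredients come from earlier work. The translation from GF into LFD is that of \cite{BCK}, and predicates standing for dependence atoms appear in \cite{Koudijs,BCK}. The link between closed sets and agreement sets goes back to Armstrong \cite{Armstrong}, and it underlies the dependence bisimulations of \cite{Koudijs}. Copying an assignment on a closed set and taking fresh values elsewhere is the step used in the unravelling of \cite{LFD}, and our team has the same tree shape. We verify it by an invariant on pairs, much like the lattice-valued distances of J\'onsson \cite{Jonsson}. Our contribution is the axiom-free translation, together with the observation that this invariant is all that its correctness needs.

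\section{Preliminaries}

\subsection{The Logic of Functional Dependence LFD}

Fix a relational signature $\mathbf S$ and a set $\V$ of $k\geq 1$ variables, listed as $\bar v$. Formulas of LFD are given by
\[
\varphi ::= P(\bar u)\mid D_Vu\mid \neg\varphi\mid \varphi\wedge\varphi\mid \E_V\varphi
\qquad (P\in\mathbf S,\ V\subseteq\V,\ \bar u,u \text{ from }\V).
\]
We put $\free(D_Vu)=\free(\E_V\varphi)=V$, with the usual clauses otherwise.

A \emph{dependence model} $\M=(M,A)$ is a standard first-order model $M$ with a team $A$ of assignments $\V\to M$. The \emph{agreement set} of two assignments is
\[
\ag(s,t)=\{v\in\V\mid s(v)=t(v)\},
\]
and $s=_Vt$ means $V\subseteq\ag(s,t)$. Formulas are evaluated at assignments $s\in A$. Relational atoms and Booleans have their usual meaning, and
\[
\begin{array}{lll}
\M,s\models\E_V\varphi &\text{iff}& \M,t\models\varphi \text{ for some } t\in A \text{ with } V\subseteq\ag(s,t),\\[1mm]
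\M,s\models D_Vu &\text{iff}& u\in\ag(s,t) \text{ for all } t\in A \text{ with } V\subseteq\ag(s,t).
\end{array}
\]
An immediate induction gives \emph{locality}: if $s=_{\free(\varphi)}t$, then $\varphi$ has the same truth value at $s$ and $t$.

A dependence model is \emph{full} if $A=M^\V$, and \emph{distinguished} if no object is a value of two different variables. Any dependence model can be made distinguished: replace each value $s(v)$ by $(v,s(v))$, and evaluate relations on second components. This preserves atoms and agreement sets, and hence all formulas.

\subsection{Closed Sets}

A \emph{rule} is a pair $(Y,u)$ with $Y\subseteq\V$ and $u\in\V$. A set $X\subseteq\V$ is \emph{closed} under a set of rules if, for each of these rules, $Y\subseteq X$ implies $u\in X$. Three facts are immediate from the definitions.

\begin{description}
\item[(C1)] The set $\V$ is closed, and intersections of closed sets are closed.
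\item[(C2)] Whether $X$ is closed depends only on the rules $(Y,u)$ with $Y\subseteq X$.
\item[(C3)] In a dependence model, $\ag(s,t)$ is closed under all rules $(Y,u)$ such that $s\models D_Yu$.
\end{description}

\subsection{The Guarded Fragment}

As in \cite{BCK}, GF is taken without equality. Its formulas are built from relational atoms by Booleans and by quantifications $\exists\bar y\,(\alpha(\bar x,\bar y)\wedge\psi)$. Here the \emph{guard} $\alpha$ is an atom whose variables are exactly $\bar x,\bar y$, and these include the free variables of $\psi$.

\section{A compositional translation from GF into LFD}\label{sec:gf-lfd}

\begin{definition}[\cite{BCK}]
Let $\varphi$ be in GF, and let $\rho$ map its free variables into $\V$. The translation $\tau_\rho$ commutes with the Booleans, and
\begin{align*}
\tau_\rho(P(\bar x))&:=P(\rho(\bar x)),\\
\tau_\rho(\exists\bar y\,(\alpha(\bar x,\bar y)\wedge\psi))&:=\bigvee_{\rho'}\E_{\rho(\bar x)}\,\tau_{\rho'}(\alpha\wedge\psi),
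\end{align*}
where $\rho'$ ranges over the maps $\{\bar x,\bar y\}\to\V$ that agree with $\rho$ on $\bar x$.

For $\M=(M,A)$, the standard model $G(\M)$ is $M$ with only those facts kept whose objects lie in the range of a single member of $A$.
\end{definition}

In \cite{BCK}, $\tau$ is shown correct on distinguished models, and an arbitrary standard model is then replaced by a guarded bisimilar one of the form $G(\M)$. That replacement can be dropped, since the same induction also works on full models.

\begin{theorem}\label{thm:tau}
Let $\M=(M,A)$, $s\in A$, $\varphi\in\mathrm{GF}$ and $\rho:\free(\varphi)\to\V$.
\begin{enumerate}
\item[(i)] If $\M$ is distinguished, then $\M,s\models\tau_\rho(\varphi)$ iff $G(\M),s\circ\rho\models\varphi$.
\item[(ii)] If $\M$ is full and all arities are at most $k$, then $\M,s\models\tau_\rho(\varphi)$ iff $M,s\circ\rho\models\varphi$.
\end{enumerate}
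\end{theorem}

\begin{proof}
In (i) we may assume $M=G(\M)$, since no LFD formula inspects a discarded fact. In both cases the following then holds, for all $s$, $\rho$ and guards $\alpha(\bar x,\bar y)$.
\begin{quote}
$(*)$ If $M\models\alpha(s(\rho(\bar x)),\bar m)$, then $\bar m=t(\rho'(\bar y))$ for some $t\in A$ with $t=_{\rho(\bar x)}s$ and some $\rho'$ that agrees with $\rho$ on $\bar x$.
\end{quote}
In (i), take a $t$ whose range contains the objects of the fact. It agrees with $s$ on $\rho(\bar x)$ because $\M$ is distinguished. In (ii), $\alpha$ has at most $k$ variables. So we can let $\rho'$ send $\bar y$ injectively outside $\rho(\bar x)$, and reset $s$ to $\bar m$ there.

Now use induction on $\varphi$, where only the quantifier needs comment. If $t$ witnesses the disjunct for $\rho'$, then $t\circ\rho'$ satisfies $\alpha\wedge\psi$ and agrees with $s\circ\rho$ on $\bar x$. Conversely, by $(*)$ every witness for $\exists\bar y$ has this form.
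\end{proof}

\begin{corollary}\label{cor:tau}
Suppose that all arities and $|\free(\varphi)|$ are at most $k$. Then a GF formula $\varphi$ is satisfiable iff $\tau_\rho(\varphi)$ is satisfiable for some $\rho$.\footnote{The bound on free variables is omitted in \cite[Cor.~3.6]{BCK}, but it is needed: consider $P(x)\wedge\neg P(y)$ with $k=1$.}
\end{corollary}

\begin{proof}
From left to right, take $\rho$ injective and apply (ii). From right to left, make the model distinguished and apply (i).
\end{proof}

\section{A compositional translation from LFD into GF}\label{sec:lfd-gf}

Let $\widehat{\mathbf S}$ extend $\mathbf S$ with a $k$-ary symbol $A$ and with a $|Y|$-ary symbol $R^{Y,u}$ for each rule $(Y,u)$. A set of variables used as an argument is listed in the order of $\bar v$. In a standard $\widehat{\mathbf S}$-model $M$, we view $A^M$ as a set of assignments.

We call $X$ \emph{closed at} $a\in A^M$ if it is closed under the rules $(Y,u)$ with $M,a\models R^{Y,u}(Y)$. This is expressed by a quantifier-free formula with variables in $X$:
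\[
C_X\;:=\bigwedge_{Y\subseteq X,\ u\notin X}\neg R^{Y,u}(Y).
\]
The translation treats the closed sets as if they were the agreement sets.

\begin{definition}
The translation $\varphi\mapsto\varphi^\circ$ fixes relational atoms, commutes with the Booleans, and has
\begin{align*}
(D_Vu)^\circ&:=\bigwedge_{X\supseteq V,\ u\notin X}\neg C_X,\\
(\E_V\varphi)^\circ&:=\bigvee_{X\supseteq V}\Big(C_X\wedge\exists(\V\setminus X)\,\big(A(\bar v)\wedge\varphi^\circ\big)\Big).
\end{align*}
\end{definition}

The formula $\varphi^\circ$ uses only the variables $\V$, so it is guarded by $A(\bar v)$ wherever it is quantified. Thus it belongs to GF.

\begin{remark}
Let $\V=\{x,y\}$, and consider the unsatisfiable formula $D_xy\wedge P(y)\wedge\E_x\neg P(y)$. Merely replacing $D_xy$ by a fresh predicate would make it satisfiable. Here $D_xy$ becomes $\neg C_{\{x\}}$, which switches off the one disjunct of $(\E_x\neg P(y))^\circ$ that lets $y$ vary.
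\end{remark}

The matching operation on models applies to every $\widehat{\mathbf S}$-model with a chosen point in $A^M$:

\begin{center}
\begin{tabular}{lcl}
LFD formula $\varphi$ & $\xrightarrow{\quad(\cdot)^\circ\quad}$ & GF formula $\varphi^\circ$\\[.5em]
dependence model $(N,B)$ & $\xleftarrow{\ \ \text{lifting}\ \ }$ & standard model $M$
\end{tabular}
\end{center}

We state the lifting for an arbitrary set $W$, so that we can use it again in Section~\ref{sec:transfer}. Read $w\approx_Xw'$ as permission to agree on exactly $X$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $W$ be a set with symmetric relations $\approx_X$ for $X\subseteq\V$, and with a set $\At(w)$ of relational LFD atoms for each $w\in W$. Suppose that
\begin{enumerate}
\item[(a)] $\approx_\V$ is the identity on $W$;
\item[(b)] $w\approx_Xw'\approx_Yw''$ implies $w\approx_{X\cap Y}w''$;
\item[(c)] if $w\approx_Xw'$, then $\At(w)$ and $\At(w')$ contain the same atoms with variables in $X$.
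\end{enumerate}
Then for each $w_0\in W$ there are a dependence model $(N,B)$ and a map $\pi:B\to W$ with $w_0$ in its range, such that every $s\in B$ satisfies exactly the relational atoms in $\At(\pi s)$, and
\begin{equation}\label{eq:lift}
\pi s\approx_Xw\quad\text{iff}\quad\text{some } t\in B \text{ has } \ag(s,t)=X \text{ and } \pi t=w.
\end{equation}
\end{lemma}

\begin{proof}
Start with one injective assignment, which $\pi$ sends to $w_0$. We enlarge the team while maintaining, for all its members $r,s$,
\begin{equation}\label{eq:inv}
\pi r\approx_{\ag(r,s)}\pi s.
\end{equation}
For $r=s$ this always holds, by (a).

Suppose that $\pi s\approx_Xw$ with $X\neq\V$. Add an assignment $t$ that copies $s$ on $X$ and takes distinct fresh values elsewhere, and put $\pi t=w$. Then $\ag(s,t)=X$, and every older assignment $r$ satisfies
\[
\ag(r,t)=\ag(r,s)\cap X.
\]
Since $\pi r\approx_{\ag(r,s)}\pi s\approx_X\pi t$, condition (b) gives \eqref{eq:inv} for $r$ and $t$.

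Take this step for all the triples $(s,X,w)$ currently available, in some well-order, and repeat $\omega$ times. Let $B$ be the resulting team. As \eqref{eq:inv} concerns only pairs, it survives unions, and it gives \eqref{eq:lift} from right to left. The other direction holds by construction, taking $t=s$ when $X=\V$.

Let $N$ consist of the values used, with
\[
P^N=\{t(\bar u)\mid t\in B,\ P(\bar u)\in\At(\pi t)\}.
\]
Clearly $s$ satisfies the atoms in $\At(\pi s)$. Conversely, let $s(\bar u)=t(\bar u')$ with $P(\bar u')\in\At(\pi t)$. A value is only ever given to the variable for which it was created. So $\bar u=\bar u'$, and these variables lie in $\ag(s,t)$. Hence $P(\bar u)\in\At(\pi s)$ by \eqref{eq:inv} and (c).
\end{proof}

For a dependence model $\M$, let $\widehat\M$ be its natural expansion to $\widehat{\mathbf S}$. It interprets $A$ as the team, and $R^{Y,u}$ as $\{s(Y)\mid \M,s\models D_Yu\}$. By locality, $R^{Y,u}(Y)$ holds at an admissible $s$ iff $D_Yu$ does.

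\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] For every dependence model $\M$, admissible $s$ and LFD formula $\varphi$,
\[
\M,s\models\varphi\quad\text{iff}\quad\widehat\M,s\models\varphi^\circ.
\]
\item[(ii)] For every standard $\widehat{\mathbf S}$-model $M$ and $a_0\in A^M$, there are a dependence model $(N,B)$ and a map $\pi:B\to A^M$ with $a_0$ in its range, such that for all $s\in B$ and all LFD formulas $\varphi$,
\[
(N,B),s\models\varphi\quad\text{iff}\quad M,\pi s\models\varphi^\circ.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both parts go by induction on $\varphi$, with relational atoms and Booleans immediate.

(i) If $s\models D_Vu$, then every $X\supseteq V$ that is closed at $s$ contains $u$. If not, some $\ag(s,t)\supseteq V$ omits $u$, and this set is closed at $s$ by (C3). Next, a witness $t$ for $\E_V\varphi$ makes the disjunct for $X=\ag(s,t)$ true, again by (C3). Conversely, a witness for any disjunct agrees with $s$ on $V$.

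(ii) Let $W=A^M$, let $\At(a)$ be the set of $\mathbf S$-atoms true at $a$, and put
\[
a\approx_Xb\quad\text{iff}\quad a=_Xb\text{ and }X\text{ is closed at }a.
\]
This is symmetric by (C2), and (a) and (c) are clear. For (b), let $a\approx_Xb\approx_Yc$. Then $a=_{X\cap Y}c$, and $X,Y$ are both closed at $b$. So $X\cap Y$ is closed at $b$ by (C1), and hence at $a$ by (C2). Take $(N,B)$ and $\pi$ from Lemma~\ref{lem:lift}.

By \eqref{eq:lift}, the sets $\ag(s,t)$ for $t\in B$ are exactly the sets closed at $\pi s$. So $s\models D_Vu$ iff every $X\supseteq V$ closed at $\pi s$ contains $u$. This is what $(D_Vu)^\circ$ says at $\pi s$.

By \eqref{eq:lift} and the inductive hypothesis, $s\models\E_V\varphi$ iff there are $X\supseteq V$ and $b\in A^M$ with $\pi s\approx_Xb$ and $M,b\models\varphi^\circ$. This is what $(\E_V\varphi)^\circ$ says at $\pi s$.
\end{proof}

\begin{corollary}\label{cor:main}
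Let $\Gamma\cup\{\psi\}$ be any set of LFD formulas.
\begin{enumerate}
\item[(i)] $\psi$ is satisfiable iff the GF formula $A(\bar v)\wedge\psi^\circ$ is satisfiable.
\item[(ii)] $\Gamma\models\psi$ in LFD iff $\{A(\bar v)\}\cup\{\varphi^\circ\mid\varphi\in\Gamma\}\models\psi^\circ$ in GF.
\item[(iii)] A $k$-variable GF formula equisatisfiable with $\psi$ can be computed in time $|\psi|\cdot2^{O(k)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Items (i) and (ii) are immediate from Theorem~\ref{thm:main}. For (iii), abbreviate subformulas in the usual way. Take a fresh $k$-ary symbol $Q_\varphi$ for each subformula $\varphi$ of $\psi$. Let $\delta_\varphi$ be the clause defining $\varphi^\circ$, with $Q_\chi(\bar v)$ in place of $\chi^\circ$ for the immediate subformulas $\chi$. The formula
\[
A(\bar v)\wedge Q_\psi(\bar v)\wedge\bigwedge_\varphi\forall\bar v\,\big(A(\bar v)\to(Q_\varphi(\bar v)\leftrightarrow\delta_\varphi)\big)
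\]
has the required size. Its last conjunct says exactly that each $Q_\varphi$ coincides with $\varphi^\circ$ on $A$. So it is equisatisfiable with $A(\bar v)\wedge\psi^\circ$.
\end{proof}

This completes the proof that LFD and GF translate into each other.

\section{Further results from the lifting lemma}\label{sec:transfer}

Types enter only now, because we want a decision procedure. We adapt the type models of \cite{LFD}, with one difference that matters for complexity: we do not add all dependence atoms to the formulas under consideration.

Let $\Phi$ be a finite set of LFD formulas closed under subformulas. For $\Delta\subseteq\Phi$, call $X$ \emph{closed at} $\Delta$ if it is closed under the rules $(Y,u)$ with $D_Yu\in\Delta$. Let $\cl_\Delta(V)$ be the least such set containing $V$. Write $\Delta\approx_X\Delta'$ if $X$ is closed at $\Delta$, and $\Delta,\Delta'$ contain the same formulas with free variables in $X$.

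\begin{definition}
A \emph{type} is a set $\Delta\subseteq\Phi$ that respects the truth tables of $\neg$ and $\wedge$, and satisfies the following for all $\E_V\chi$ and $D_Vu$ in $\Phi$:
\[
\chi\in\Delta\ \text{ implies }\ \E_V\chi\in\Delta,\qquad
u\in\cl_\Delta(V)\ \text{ implies }\ D_Vu\in\Delta.
\]
A set $W$ of types is \emph{coherent} if, whenever $\E_V\chi\in\Delta\in W$, some $\Delta'\in W$ has $\chi\in\Delta'$ and $\Delta\approx_{\cl_\Delta(V)}\Delta'$.
\end{definition}

\begin{lemma}\label{lem:types}\leavevmode
\begin{enumerate}
\item[(i)] In any dependence model, the sets $\Delta_s=\{\varphi\in\Phi\mid s\models\varphi\}$ form a coherent set of types.
\item[(ii)] If $W$ is coherent and $\Delta_0\in W$, then some dependence model realizes $\Delta_0$, as well as every $\Delta\in W$ with $\Delta_0\approx_X\Delta$ for some $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (C3), $s=_Vt$ implies $\cl_{\Delta_s}(V)\subseteq\ag(s,t)$. This gives the condition on dependence atoms and, by locality, coherence. The other conditions are clear.

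(ii) Let $\At(\Delta)$ be the set of relational atoms in $\Delta$. Since $\free(D_Yu)=Y$, the hypotheses of Lemma~\ref{lem:lift} follow from (C1) and (C2) just as in Theorem~\ref{thm:main}. By \eqref{eq:lift}, the range of $\pi$ contains all the required types. We show by induction on $\varphi\in\Phi$ that $s\models\varphi$ iff $\varphi\in\pi s$.

By \eqref{eq:lift}, $s\models D_Vu$ iff $u\in\cl_{\pi s}(V)$, which holds iff $D_Vu\in\pi s$. Likewise, $s\models\E_V\chi$ iff $\pi s\approx_X\Delta'$ for some $X\supseteq V$ and some $\Delta'\in W$ containing $\chi$. If so, then $\E_V\chi\in\Delta'$, and hence $\E_V\chi\in\pi s$ because its free variables lie in $X$. The converse is coherence.
\end{proof}

\begin{theorem}[Complexity of LFD satisfiability]\label{thm:complexity}
Satisfiability of an LFD formula $\psi$ is decidable in time $2^{O(|\psi|)}$, uniformly in $\V$. The problem is ExpTime-complete for every fixed $\V$ with $k\geq2$, and also when $\V$ is part of the input.
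\end{theorem}

\begin{proof}
Upper bound: we use type elimination \cite{Pratt}. Let $\Phi$ be the set of subformulas of $\psi$. Start with all types, of which there are at most $2^{|\psi|}$, and repeatedly delete a type containing some $\E_V\chi$ that has no remaining witness $\Delta'$. What remains is the largest coherent set. By Lemma~\ref{lem:types}, $\psi$ is satisfiable iff it belongs to a remaining type. The set $\cl_\Delta(V)$ is found by applying the rules of $\Delta$ until nothing changes. So each test on a pair of types takes time polynomial in $|\psi|$.

Lower bound: satisfiability in the basic modal logic $\mathbf K$ with the global modality $\mathsf E$ is ExpTime-hard \cite{Spaan}. Given such a modal formula $\beta_0$, take a unary symbol $Q_\beta$ for each subformula $\beta$, a unary $U$ for the worlds, and a binary $S$ for accessibility. Form the GF sentence
\[
\exists x\,(U(x)\wedge Q_{\beta_0}(x))\wedge\bigwedge_{\beta\text{ non-atomic}}\forall x\,\big(U(x)\to(Q_\beta(x)\leftrightarrow\delta_\beta)\big).
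\]
For $\beta=\neg\gamma$, $\gamma\wedge\gamma'$, $\Diamond\gamma$ and $\mathsf E\gamma$, the formula $\delta_\beta$ is respectively
\begin{gather*}
\neg Q_\gamma(x),\qquad Q_\gamma(x)\wedge Q_{\gamma'}(x),\\
\exists y\,(S(x,y)\wedge U(y)\wedge Q_\gamma(y)),\qquad \exists y\,(U(y)\wedge Q_\gamma(y)).
\end{gather*}
This sentence is equisatisfiable with $\beta_0$, and by Corollary~\ref{cor:tau} so is its $\tau$-translation. Its quantifiers bind single variables and are nested at most twice, so $\tau$ increases its size by a factor $O(k^2)$.
\end{proof}

\begin{remark}
Theorem~5.2 of \cite{BCK} states that the problem is 2ExpTime-complete when $\V$ is part of the input. By Theorem~\ref{thm:complexity} and the time hierarchy theorem, this cannot be so. The hardness argument there takes $\tau$ to be polynomial on formulas with two levels of guarded quantification. But a single block of $m$ quantified variables already produces $k^m$ disjuncts. The error does not affect the correctness of the translations.
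\end{remark}

Finally, we recover the particular reduction of \cite[Thm.~4.6, Cor.~4.7]{BCK}. Let $\Phi$ now contain all dependence atoms. The translation $tr^\bullet$ fixes relational atoms, commutes with the Booleans, and has
\[
tr^\bullet(D_Vu)=R^{V,u}(V),\qquad tr^\bullet(\E_V\varphi)=\exists(\V\setminus V)\,(A(\bar v)\wedge tr^\bullet(\varphi)).
\]
Write $D_VU$ for $\bigwedge_{u\in U}D_Vu$. The sentence $setup(\Phi)$ says that the $tr^\bullet$-translations of the following LFD validities hold throughout $A$:
\[
D_VV,\qquad D_VU\wedge D_UU'\to D_VU',\qquad D_VU\wedge\E_V\xi\to\E_{V\cup U}\xi.
\]
Here $\xi\in\Phi$ is neither a negation nor a conjunction.

\begin{proposition}\label{prop:sigma}
If $M\models setup(\Phi)$, there is a dependence model $H(M)$ with an admissible assignment $H(a)$ for each $a\in A^M$, such that for all $\varphi\in\Phi$,
\[
H(M),H(a)\models\varphi\quad\text{iff}\quad M,a\models tr^\bullet(\varphi).
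\]
\end{proposition}

\begin{proof}
We check coherence as in \cite[Lem.~4.4]{BCK}. Put $\Delta_a=\{\varphi\in\Phi\mid M,a\models tr^\bullet(\varphi)\}$. The first two schemes give $\cl_{\Delta_a}(V)=\{u\mid D_Vu\in\Delta_a\}$, so $\Delta_a$ is a type.

Let $a=_Vb$ in $A^M$, and let $X=\cl_{\Delta_a}(V)=\cl_{\Delta_b}(V)$. Suppose that $\xi\in\Delta_a$ is neither a negation nor a conjunction, and that $\free(\xi)\subseteq X$. Then $b$ satisfies $tr^\bullet(\E_V\xi)$, hence $tr^\bullet(\E_X\xi)$ by the third scheme, and hence $tr^\bullet(\xi)$. Exchanging $a$ and $b$ and taking Boolean combinations gives $\Delta_a\approx_X\Delta_b$.

So the types $\Delta_a$ form a coherent set. Taking $V=\emptyset$, any two of them are related by some $\approx_X$. Now apply Lemma~\ref{lem:types}(ii).
\end{proof}

Conversely, $\widehat\M$ always satisfies $setup(\Phi)$, and there $tr^\bullet$ preserves truth at admissible assignments, by induction. So satisfiability and entailment for formulas in $\Phi$ reduce to those for their $tr^\bullet$-translations under the premise $setup(\Phi)\wedge A(\bar v)$. This is the reduction of \cite{BCK}.

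\section{Further Directions}

\paragraph{Finite models} Lifting produces infinite teams. The finite model property of LFD is proved in \cite{Koudijs} using Herwig's theorem, and we have not reproved it. By Lemma~\ref{lem:types}, an elementary construction of a finite lifting for finite $W$ would give a new proof.

\paragraph{Size of translations} Written out in full, $\varphi^\circ$ can be exponential in the modal depth of $\varphi$, and the abbreviations in Corollary~\ref{cor:main}(iii) give up compositionality. We do not know whether a compositional translation can have polynomial size.

\section{Conclusion}

To guard dependence atoms, it is enough to say which sets of variables may be agreement sets. Closed sets are suitable because they are stable under intersection, and intersection is all that happens to agreement sets when a fresh witness is added. This yields a compositional translation of LFD into GF, a short proof of its correctness, and the exact complexity of LFD.

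\end{document}
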